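\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\LIM}{LIM}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Conservation Laws of Ideal MHD]
{Conservation Laws of Ideal Magnetohydrodynamics:\\
Completeness in the Energy Space}
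\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ideal incompressible MHD equations
\[
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p=0,\qquad
b_t+u\cdot\nabla b-b\cdot\nabla u=0
\]
on a flat three-torus or in a bounded domain with a perfectly conducting
wall. We determine all first integrals that are $C^4$ functionals on the
energy space $L^2$. They are allowed to be nonlocal, to depend on time, and
to be defined only near one state. We prove that, at fixed magnetic fluxes
and away from degenerate states, each of them is locally a function of the
energy, the cross helicity, the magnetic helicity, and the momenta associated
with symmetries of the domain. Consequently, only the last two can enter a
weakly continuous first integral, and the equations have no non-trivial exact
smooth closure.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

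This paper concerns the conserved quantities of a perfectly conducting
incompressible fluid. Its velocity $u$ and magnetic field $b$ solve
\begin{equation}\label{1.1}
\begin{aligned}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=0,\qquad& \nabla\cdot u&=0,\\
b_t+u\cdot\nabla b-b\cdot\nabla u&=0,& \nabla\cdot b&=0
\end{aligned}
\end{equation}
on a three-dimensional domain $D$, and both are tangent to $\partial D$.
Smooth solutions conserve the energy, the cross helicity, the magnetic
helicity, the magnetic fluxes, and those components of the linear and angular
momentum that the symmetries of $D$ allow. This list goes back to Woltjer
\cite{W1,W2}; see \cite{AK,Mo} for its topological meaning.

Much of the theory of magnetized fluids treats the list as complete. The
statistical theory of MHD turbulence builds its equilibrium ensembles from the
three quadratic invariants \cite{FPLM}. Taylor's theory of plasma relaxation
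\cite{Ta} minimizes the energy at fixed fluxes and helicity. Field lines are
frozen into the fluid, so smooth solutions do preserve many other things, but
these are dismissed as too fragile to survive the formation of small scales.
One half of this picture is a theorem. Faraco and Lindberg \cite{FL} proved
that magnetic helicity is conserved by weak ideal limits of Leray--Hopf
solutions. The other half asks whether anything has been left out, and that is
our question: \emph{which first integrals of \eqref{1.1} depend smoothly on
the state when states are compared in the energy norm?}

The classification results that we know make structural assumptions on the
integral. One is locality. For the Euler equations, Serre \cite{Se}
classified the conserved densities that depend on the velocity and its first
derivatives. Magnetic helicity, however, is nonlocal in $b$. Another is
invariance under a whole group. Kudryavtseva \cite{Ku} and Enciso,
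Peralta-Salas, and Torres de Lizaur \cite{EPT} showed that helicity is the
only regular invariant of an exact field under volume preserving
diffeomorphisms. The work closest to ours is by Khesin, Peralta-Salas, and
Yang \cite{KPY}, who proved that every regular Casimir of MHD is a function of
the magnetic and cross helicities. A Casimir is conserved by \emph{every}
Hamiltonian flow on the phase space, which imposes infinitely many linear
conditions on its differential at each state. A first integral satisfies only
one such condition. The energy and the momenta are first integrals but not
Casimirs, and those results do not exclude others like them.

We answer the question above for $C^4$ functionals, with no assumption of
locality, analyticity, or invariance under a group
(Theorem~\ref{T.main}). The classical list turns out to be complete, in every
smooth bounded domain or flat torus and for all values of the fluxes. As far
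as we know, this is the first classification of general nonlocal first
integrals of \eqref{1.1}. It does not contain the results on Casimirs, which
allow finer topologies. Some restriction on the topology is necessary, since
the theorem is false in high Sobolev spaces (Example~\ref{E.null}).

The proof uses the fact that it costs little energy to make a state vanish on
a small ball, or on a thin tube around a segment. We call such a region a
\emph{hole}. Perturbations supported in a hole do not interact with the
background. By letting short waves interact there, we determine the first two
derivatives of the integral inside the hole in terms of three constants
(Theorem~\ref{T.hole}). We then fill the hole. On a ball of radius $r$ this
makes an error of order $r^{1/2}$, and thin tubes show that the three
constants are the same at all points.

Several ingredients have a history. The use of wave triads to obstruct
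integrals is in the spirit of Kraichnan \cite{Kr} and of Zakharov and Schulman
\cite{ZS}. Localized short waves are a standard tool in stability theory
\cite{LH}, and the mean stress of an oscillation is basic to convex
integration \cite{DS}. The need to show that a proportionality factor is
constant in space also arises in \cite{EPT,KPY}, where it is met by using
fields with dense orbits. Our thin tubes replace that argument.

Section~\ref{S2} contains the precise statements. Section~\ref{S3} computes
the high frequency limit of the Hessian in a hole. We prove
Theorem~\ref{T.hole} in Section~\ref{S4} and Theorem~\ref{T.main} in
Section~\ref{S5}. Section~\ref{S6} gives applications to weakly continuous
integrals and to exact closures, as well as the example just mentioned.

\section{Statements of the Main Results}\label{S2}

Let $D$ be a flat three-torus, or a bounded connected open subset of $\R^3$
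with smooth boundary. \emph{Smooth} means $C^\infty$ up to the boundary, and a
\emph{test field} is a smooth field with compact support in $D$. We write
$\la\cdot,\cdot\ra$ for the $L^2$ pairing and for the action of
distributions, and $\|\cdot\|$ for the $L^2$ norm. All multilinear expressions
are extended complex multilinearly, without conjugation.

Let $H$ be the $L^2$ closure of the smooth divergence-free fields tangent to
$\partial D$, and let $P$ be the orthogonal projection onto $H$. Let
$H_0\subseteq H$ be the closure of the curls of test fields. We use the
following standard facts \cite{ABDG,Te}.
\begin{itemize}
\item $P$ preserves smoothness and annihilates gradients.
\item $H\ominus H_0$ is finite dimensional and consists of smooth curl-free
fields.
\item If $D$ is bounded, each $b\in H$ is the curl of a unique $A[b]\in H_0$,
and $A$ is a bounded linear map. On a torus this holds for $b\in H_0$.
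\end{itemize}
The map $A$ is symmetric on $H_0$, because
$\la A[\curl\phi],\curl\psi\ra=\la\curl\phi,\psi\ra$ for test fields.

If $y,v\in H$ are smooth, then $y\times v$ is normal to $\partial D$, and so
\begin{equation}\label{2.1}
v\cdot\nabla y-y\cdot\nabla v=\curl(y\times v)\in H_0.
\end{equation}
Hence \eqref{1.1} preserves the component $h$ of $b$ in $H\ominus H_0$. This
component records the magnetic fluxes; on a torus it is the mean field. We fix
$h$ and take as the phase space
\[
\calM\equiv\{(u,b)\,|\,u\in H,\ b\in h+H_0\}
\]
with the $L^2$ metric. Smooth states are dense in it.

We describe states by the Elsasser variables $Z=(z^+,z^-)$, where
$z^\pm=u\pm b$. Then $\calM$ is an affine space over the Hilbert space
\[
X\equiv\{(y^+,y^-)\in H\times H\,|\,y^+-y^-\in H_0\}.
\]
For smooth $Y,V\in H\times H$ let
\[
B(Y,V)\equiv-\Big(P(y^-\cdot\nabla v^++v^-\cdot\nabla y^+),\
P(y^+\cdot\nabla v^-+v^+\cdot\nabla y^-)\Big).
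\]
This is symmetric in $Y,V$, and it lies in $X$ by \eqref{2.1}. System
\eqref{1.1} reads
\[
Z_t=\calN(Z)\equiv\tfrac12B(Z,Z).
\]

Let $\calK$ be the space of infinitesimal rigid motions that belong to $H$. On
a torus these are the constant fields. The \emph{classical integrals}
$I_1,\dots,I_m$ are
\[
E^\pm\equiv\tfrac12\|z^\pm\|^2,\qquad
J_k\equiv\la k,u\ra,\qquad
\calH\equiv\la A[b+h],b-h\ra,
\]
where $k$ runs through a basis of $\calK$. The magnetic helicity $\calH$ is
omitted when $D$ is a torus and $h\neq0$. Note that $E^\pm$ is the energy plus
or minus the cross helicity $\la u,b\ra$. The differential of $\calH$ acts on
variations of $b$ by $2\la A[b],\cdot\ra$. In particular, for test fields
$\phi$,
\begin{equation}\label{2.2}
d\calH[\curl\phi]=2\la b,\phi\ra.
\end{equation}

\begin{definition}
Let $\calO\subseteq\R\times\calM$ be open and let $F:\calO\to\R$ be $C^4$ in
the Fr\'echet sense. Write $dF$ for its differential in $Z$. We call $F$ a
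\emph{first integral} if
\begin{equation}\label{2.3}
\partial_tF(t,Z)+dF(t,Z)[\calN(Z)]=0
\end{equation}
whenever $(t,Z)\in\calO$ and $Z$ is smooth.
\end{definition}

Smooth data launch classical solutions for a short time \cite{Sch,Sec}, so
every $C^4$ functional that is constant along classical solutions satisfies
\eqref{2.3}. Our main result is the following.

\begin{theorem}\label{T.main}
Let $\calO\subseteq\R\times\calM$ be open and $F\in C^4(\calO)$. The following
three properties are equivalent.
\begin{enumerate}
\item[(i)] $F$ is a first integral.
\item[(ii)] $\partial_tF\equiv0$, and at each point of $\calO$ the
differential $dF$ is a linear combination of $dI_1,\dots,dI_m$.
\item[(iii)] Each point of $\calO$ at which $u$ and $b$ are linearly
independent modulo $\calK$ has a neighborhood on which
$F=\Phi(I_1,\dots,I_m)$ for some $C^4$ function $\Phi$.
\end{enumerate}
\end{theorem}

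{\it Remarks.} 1. The states in (iii) form an open dense set. The theorem
applies in particular to all polynomial and analytic functionals on $\calM$,
local or not.
\smallskip

2. The set $\calO$ may be arbitrarily small. This has no finite dimensional
analogue, since a smooth vector field on $\R^N$ has $N-1$ independent first
integrals near any point where it does not vanish.
\smallskip

3. On a periodic box with a mean field, the helicity of the fluctuating field
is not conserved \cite{SMG}. The theorem shows that no smooth functional can
take its place.
\smallskip

4. If $F$ also depends on the fluxes, the theorem applies for each $h$
separately.
\smallskip

5. We do not know whether $C^4$ can be weakened, or for which $s>0$ the space
$L^2$ can be replaced by $H^s$. By Example~\ref{E.null}, this is impossible
for $s>\frac{13}2$.
\smallskip

The main step is a description of $F$ at states that vanish somewhere. A
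\emph{hole} of a smooth state $Z$ is a non-empty open convex set
$\Omega\subseteq D$ on which $Z=0$. On a torus, convex sets are understood to
be convex subsets of $\R^3$ that project injectively. Let
$X(\Omega)\subseteq X$ consist of all pairs of curls of test fields supported
in $\Omega$. For $Y=(y^+,y^-)$ define the distribution
\[
\Lambda Y\equiv\big(\Def(y^++y^-),\ \curl(y^+-y^-)\big),
\qquad \Def y\equiv\tfrac12(\nabla y+\nabla y^T).
\]
For smooth $Y$ and $\theta=(a^+,a^-,\kappa)\in\R^3$ let
\[
\Lambda_\theta Y\equiv\Lambda(a^+y^+,a^-y^-)+\big(0,\kappa(y^+-y^-)\big).
\]
Finally, let $G(Z)\in X$ be the gradient and $Q(Z):X\to X$ the Hessian of
$F(t,\cdot)$ at $Z$.

\begin{theorem}\label{T.hole}
Let $F$ be a first integral, let $(t,Z)\in\calO$ with $Z$ smooth, and let
$\Omega$ be a hole of $Z$. Then
\begin{enumerate}
\item[(i)] $\Lambda G(Z)=0$ on $\Omega$;
\item[(ii)] there is $\theta\in\R^3$ such that
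$\Lambda(Q(Z)\eta)=\Lambda_\theta\eta$ on $\Omega$ for all
$\eta\in X(\Omega)$.
\end{enumerate}
\end{theorem}

\section{Short Waves in a Hole}\label{S3}

Let $F$ be a first integral. Our claims are local, so we may assume that
$\calO$ is the product of an interval and a ball $O\subseteq\calM$, and that
the derivatives of $F$ up to order four are bounded on it. Constants $C$ may
depend on this bound, and constants $C_Z$ also on the smooth state $Z$. We
suppress the time variable. We write $d^jF$ for the $j$th derivative on
$\R\times\calM$, identifying $X$ with $\{0\}\times X$.

If $\Omega$ is a hole of $Z$ and $V\in X(\Omega)$, then $B(Z,V)=0$. Thus
$\calN(Z+V)=\calN(Z)+\frac12B(V,V)$. Let $T\equiv(1,\calN(Z))$ and
differentiate \eqref{2.3} two and three times in directions
$V_j\in X(\Omega)$. We obtain, with all derivatives taken at $Z$,
\begin{align}
dF[B(V_1,V_2)]&=-d^3F[T,V_1,V_2],\label{3.1}\\
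\sum_{\rm cyclic}d^2F[B(V_1,V_2),V_3]&=-d^4F[T,V_1,V_2,V_3].\label{3.2}
\end{align}
The right-hand sides are controlled by the $L^2$ norms of the $V_j$, while
each term on the left contains a derivative. Theorem~\ref{T.hole} will come
from this imbalance.

We first show how to make holes.

\begin{lemma}\label{L.cut}
Let $S\subseteq D$ be a point or a closed line segment, let $S_\rho$ be its
open $\rho$-neighborhood, and let $\rho$ be so small that $S_{2\rho}$ is a
convex subset of $D$. For each smooth state $Z$ there is
$\eta\in X(S_{2\rho})$ with
\[
\eta=Z\ \text{ on }S_\rho,\qquad \|\eta\|_\infty\le C\|Z\|_\infty.
\]
If $Z=0$ on $S_{2\rho}$, then $\eta=0$.
\end{lemma}

\begin{proof}
Choose coordinates in which $S$ lies on the $x_3$-axis. For $y=z^\pm$ and
$x\in S_{2\rho}$ let
\[
\phi(x)\equiv\bigg(-\int_0^{x_2}y_3(x_1,s,x_3)\,ds,\ \ 0,\ \
\int_0^{x_2}y_1(x_1,s,x_3)\,ds-\int_0^{x_1}y_2(s,0,x_3)\,ds\bigg).
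\]
The paths of integration stay in $S_{2\rho}$, and
$|\phi|\le C\rho\|y\|_\infty$. Since $\nabla\cdot y=0$, we have
$\curl\phi=y$. Take $\eta^\pm\equiv\curl(\chi\phi)$, where
$\chi\in C_c^\infty(S_{2\rho})$ equals $1$ on $S_\rho$ and satisfies
$|\chi|+\rho|\nabla\chi|\le C$.
\end{proof}

When $S=\{x\}$ and $\rho=r$, we denote this field by $\eta_{x,r}$ and let
$Z_{x,r}\equiv Z-\eta_{x,r}$. Then the ball $B_r(x)$ is a hole of $Z_{x,r}$,
and
\begin{equation}\label{3.3}
\|\eta_{x,r}\|\le C\|Z\|_\infty r^{3/2}.
\end{equation}

Next we introduce the waves. Let $\xi\in\R^3\setminus\{0\}$, let $\Pi_\xi$ be
the orthogonal projection onto $\xi^\perp$, and let
$\alpha\in C_c^\infty(\Omega;\C^3)$ with $\Omega$ convex. For $n\in\mathbb N$
define
\begin{equation}\label{3.4}
w_n(\xi,\alpha)\equiv
\curl\bigg(\frac{i\,\xi\times\alpha}{n|\xi|^2}\,e^{in\xi\cdot x}\bigg)
=\bigg(\Pi_\xi\alpha+\frac{i\curl(\xi\times\alpha)}{n|\xi|^2}\bigg)
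e^{in\xi\cdot x}.
\end{equation}
The field $(\alpha-\Pi_\xi\alpha)e^{in\xi\cdot x}$ is a gradient up to an error
$O(n^{-1})$. Therefore, in $L^2$,
\begin{equation}\label{3.5}
P(\alpha e^{in\xi\cdot x})=w_n(\xi,\alpha)+O(n^{-1}).
\end{equation}
We let $W_n^+\equiv(w_n,0)$ and $W_n^-\equiv(0,w_n)$. Two waves of the same
sign do not interact, that is, $B$ vanishes on such a pair.

Let $\LIM$ be the limit of a bounded sequence along a fixed free ultrafilter
on $\mathbb N$. For signs $\sigma,\tau$ define
\[
K_\xi^{\sigma\tau}(Z)[\alpha,\beta]\equiv
\LIM d^2F(Z)\big[W_n^\sigma(\xi,\alpha),W_n^\tau(-\xi,\beta)\big].
\]
This depends only on $\Pi_\xi\alpha$ and $\Pi_\xi\beta$, and
$K^{\sigma\tau}_\xi[\alpha,\beta]=K^{\tau\sigma}_{-\xi}[\beta,\alpha]$. As
bilinear forms on $L^2$, and uniformly in $\xi$,
\begin{equation}\label{3.6}
\|K^{\sigma\tau}_\xi(Z)\|\le C,\qquad
\|K^{\sigma\tau}_\xi(Z)-K^{\sigma\tau}_\xi(Z')\|\le C\|Z-Z'\|.
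\end{equation}

Call a bilinear form $R$ on test fields in $\Omega$ \emph{negligible} if for
each $\eps>0$ and each compact $\Sigma\subseteq\Omega$ there is $r>0$ such
that
\[
|R[\alpha,\beta]|\le\eps\|\alpha\|\,\|\beta\|
\]
whenever $\alpha,\beta$ are supported in one ball of radius $r$ centered in
$\Sigma$. This property is preserved if $\alpha$ or $\beta$ is multiplied by a
fixed smooth bounded function. We also use the term for forms defined only on
fields orthogonal to $\xi$, and for forms on scalar functions.

\begin{lemma}\label{L.neg}
Let $M$ be a matrix of distributions on $\Omega$. If the form
$\la M,\alpha\otimes\beta\ra$ is negligible on fields orthogonal to $\xi$,
then $M$ vanishes on $\xi^\perp\times\xi^\perp$. Similarly, a distribution $g$
vanishes if $\la g,ff'\ra$ is negligible.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the supports of $\alpha$ and $\beta$. Choose
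smooth real $\chi_j$, each supported in a ball of radius $r$ centered in
$\Sigma$, with $\sum_j\chi_j^2=1$ on $\Sigma$. Then
\[
|\la M,\alpha\otimes\beta\ra|
\le\eps\sum_j\|\chi_j\alpha\|\,\|\chi_j\beta\|\le\eps\|\alpha\|\,\|\beta\|,
\]
and $\eps$ is arbitrary. The scalar case is the same.
\end{proof}

The next lemma says that in a hole the Hessian acts on short waves like that
of $a^+E^++a^-E^-$.

\begin{lemma}\label{L.sym}
If $\Omega$ is a hole of $Z\in O$, then there are $a^\pm\in\R$ such that for
all $\xi\neq0$ and $\alpha,\beta\in C_c^\infty(\Omega;\C^3)$,
\[
K^{\pm\mp}_\xi(Z)[\alpha,\beta]=0,\qquad
K^{\pm\pm}_\xi(Z)[\alpha,\beta]=a^\pm\la\Pi_\xi\alpha,\beta\ra.
\]
\end{lemma}

\begin{proof}
Let $k,k'$ be non-zero orthogonal vectors, let $\nu$ be a unit vector
orthogonal to both, and let $\ell\equiv-k-k'$. Take test fields
$\alpha\perp k$, $\alpha'\perp k'$, $\beta\perp\ell$, and use \eqref{3.2} with
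\[
V_1=W_n^+(k,\alpha),\qquad V_2=W_n^+(k',\alpha'),\qquad
V_3=W_n^-(\ell,\beta).
\]
We have $B(V_1,V_2)=0$, and \eqref{3.4}, \eqref{3.5} give
\begin{align*}
B(V_1,V_3)&=-in\big[W_n^+(-k',(\beta\cdot k)\alpha)
+W_n^-(-k',(\alpha\cdot\ell)\beta)\big]+O(1),\\
B(V_2,V_3)&=-in\big[W_n^+(-k,(\beta\cdot k')\alpha')
+W_n^-(-k,(\alpha'\cdot\ell)\beta)\big]+O(1).
\end{align*}
The right-hand side of \eqref{3.2} is bounded in $n$. We divide by $n$ and use
$\beta\cdot k'=-\beta\cdot k$, $\alpha\cdot\ell=-\alpha\cdot k'$, and
$\alpha'\cdot\ell=-\alpha'\cdot k$. In the limit,
\begin{equation}\label{3.7}
K^{++}_{k'}[\alpha',(\beta\cdot k)\alpha]
-K^{++}_k[\alpha,(\beta\cdot k)\alpha']
=K^{+-}_{k'}[\alpha',(\alpha\cdot k')\beta]
+K^{+-}_k[\alpha,(\alpha'\cdot k)\beta].
\end{equation}

First take $\beta=\varphi\nu$ with $\varphi\in C_c^\infty(\Omega)$, so that
the left-hand side vanishes. Replace $k'$ by $\lambda k'$ and let
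$\lambda\to0$, keeping $\alpha,\alpha',\beta$ fixed. The first term on the
right is $O(\lambda)$ by \eqref{3.6}. Hence
$K^{+-}_k[\alpha,(\alpha'\cdot k)\varphi\nu]=0$. Here
$(\alpha'\cdot k)\varphi$ is an arbitrary test function, and $\nu$ is an
arbitrary unit vector in $k^\perp$. So $K^{+-}_k=0$ for all $k$, and then also
$K^{-+}_k=0$.

The product $\beta\cdot k$ can be any test function $\varphi$, so \eqref{3.7}
now becomes
\begin{equation}\label{3.8}
K^{++}_{k'}[\alpha',\varphi\alpha]=K^{++}_k[\alpha,\varphi\alpha'].
\end{equation}
Apply this again with $\varphi\alpha$ in place of $\alpha$, and with a
function equal to $1$ on the supports in place of $\varphi$. This yields
$K^{++}_k[\varphi\alpha,\alpha']=K^{++}_k[\alpha,\varphi\alpha']$. Since $k'$
is any vector orthogonal to $k$, the bounded form $K_k^{++}$ commutes with
multiplication by test functions. Therefore
\[
K^{++}_k[\alpha,\beta]=\int_\Omega q_k(x)(\Pi_k\alpha,\Pi_k\beta)\,dx
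\]
for a bounded measurable field $q_k$ of bilinear forms on $k^\perp$.

In \eqref{3.8} take $\alpha$ parallel to $k'$ and $\alpha'$ parallel to $\nu$.
The left-hand side vanishes because $\Pi_{k'}\alpha=0$, so $q_k(k',\nu)=0$
a.e. This holds for each orthogonal pair in $k^\perp$, and hence $q_k$ is a
scalar function $a_k$ times the dot product. Taking both $\alpha$ and
$\alpha'$ parallel to $\nu$ gives $a_k=a_{k'}$. Any two vectors are orthogonal
to a third, so $a_k=a$ does not depend on $k$. It is real because $F$ is real,
so that $\overline{a_k}=a_{-k}$.

It remains to show that $a$ is constant. Let $e,k$ be orthogonal unit vectors,
let $\nu\equiv k\times e$, and let $B_{2r}(x_0)\subseteq\Omega$. With a
standard cutoff $\chi\in C_c^\infty(B_{2r}(x_0))$ equal to $1$ on $B_r(x_0)$,
define
\[
\zeta\equiv\curl\big(\chi(x)\,((x-x_0)\cdot\nu)\,k\big).
\]
Then $\zeta\cdot k=0$ everywhere, $\zeta=e$ on $B_r(x_0)$, and
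$\|\zeta\|\le Cr^{3/2}$. For $f,f'\in C_c^\infty(B_r(x_0))$ use \eqref{3.2}
with
\[
V_1=W_n^+(k,f\nu),\qquad V_2=W_n^+(-k,f'\nu),\qquad V_3=(0,\zeta).
\]
Since $\zeta=e\perp k$ on the supports of the waves, we have
$B(V_1,V_3)=-W_n^+(k,(\partial_ef)\nu)+O(n^{-1})$, and similarly for $V_2$.
In the limit we obtain
\[
\bigg|\int a\,\partial_e(ff')\,dx\bigg|\le C_Zr^{3/2}\|f\|\,\|f'\|.
\]
By Lemma~\ref{L.neg}, $\partial_ea=0$ for each $e$. Thus $a$ is a constant
$a^+$. Exchanging the two signs gives $a^-$.
\end{proof}

We will also need to discard the right-hand sides of \eqref{3.1} and
\eqref{3.2} when they are evaluated on two waves of opposite signs.

\begin{lemma}\label{L.der}
Let $Z\in O$ be smooth, and let $T_1,T_2\in\R\times X$ have smooth
$X$-components. For each $\xi\neq0$, the forms
\begin{gather*}
\LIM d^3F(Z)\big[T_1,W_n^+(\xi,\alpha),W_n^-(-\xi,\beta)\big],\\
\LIM d^4F(Z)\big[T_1,T_2,W_n^+(\xi,\alpha),W_n^-(-\xi,\beta)\big]
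\end{gather*}
are negligible.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be supported in a small ball $B_r(x)$. By
Lemma~\ref{L.sym}, $K^{+-}_\xi(Z_{x,r})[\alpha,\beta]=0$. Then \eqref{3.3} and
\eqref{3.6} give
\[
|K^{+-}_\xi(Z)[\alpha,\beta]|
\le C\|Z\|_\infty r^{3/2}\|\alpha\|\,\|\beta\|.
\]
The same bound holds, with a uniform constant, at the points
$(t,Z)+s_1T_1+s_2T_2$ for small $s_1,s_2$. As $s\to0$, the first and second
difference quotients of $d^2F$ with step $s$ in these directions converge in
norm to $d^3F[T_1,\cdot,\cdot]$ and $d^4F[T_1,T_2,\cdot,\cdot]$. So both forms
are bounded by
\[
\big(\omega(s)+C's^{-2}r^{3/2}\big)\|\alpha\|\,\|\beta\|,
\]
where $\omega(s)\to0$ and $C'$ is independent of $r,s$. Choose first $s$ and
then $r$.
\end{proof}

\section{Proof of Theorem \ref{T.hole}}\label{S4}

For $Y\in H\times H$ define a matrix of distributions $M(Y)$ by
\[
M(Y)(e,e')\equiv e\cdot(e'\cdot\nabla)y^++e'\cdot(e\cdot\nabla)y^-
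\qquad(e,e'\in\R^3).
\]
It carries the same information as $\Lambda Y$, because
\begin{equation}\label{4.1}
M(Y)(e,e')=\Def(y^++y^-)(e,e')-\tfrac12\det\big(\curl(y^+-y^-),e,e'\big).
\end{equation}
Throughout this section $\alpha,\beta$ are test fields in $\Omega$ orthogonal
to $\xi$, and
\[
V_1=(v_1,0)\equiv W_n^+(\xi,\alpha),\qquad
V_2=(0,v_2)\equiv W_n^-(-\xi,\beta).
\]
The phases cancel in $v_1\otimes v_2$, so this product converges to
$\alpha\otimes\beta$ in $C_c^\infty$. Since $PY=Y$, integration by parts gives
\begin{equation}\label{4.2}
\la Y,B(V_1,V_2)\ra=\la M(Y),v_1\otimes v_2\ra\to
\la M(Y),\alpha\otimes\beta\ra.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.hole}]
(i) By \eqref{3.1}, \eqref{4.2}, and Lemma~\ref{L.der}, the form
$\la M(G(Z)),\alpha\otimes\beta\ra$ is negligible. Lemma~\ref{L.neg} shows
that $M(G(Z))$ vanishes on $\xi^\perp\times\xi^\perp$ for every $\xi$. Any two
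vectors lie in a common plane, so $M(G(Z))=0$ on $\Omega$. Now use
\eqref{4.1}.

(ii) Let $a^\pm$ be as in Lemma~\ref{L.sym}. For $\eta\in X(\Omega)$ put
\[
Y(\eta)\equiv Q(Z)\eta-(a^+\eta^+,a^-\eta^-).
\]
We use \eqref{3.2} with $V_3=\eta$. This time we must keep the terms of order
one. By \eqref{3.4} and \eqref{3.5}, there are test fields $\gamma_1,\gamma_2$
in $\Omega$, independent of $n$, such that
\begin{align*}
B(V_1,\eta)&=-in\,W_n^+(\xi,(\xi\cdot\eta^-)\alpha)-W_n^+(\xi,\gamma_1)
-W_n^-(\xi,\alpha\cdot\nabla\eta^-)+O(n^{-1}),\\
B(V_2,\eta)&=in\,W_n^-(-\xi,(\xi\cdot\eta^+)\beta)-W_n^-(-\xi,\gamma_2)
-W_n^+(-\xi,\beta\cdot\nabla\eta^+)+O(n^{-1}).
\end{align*}
In \eqref{3.2} these are paired with $V_2$ and $V_1$, respectively. The terms
with $\gamma_1,\gamma_2$ disappear in the limit because $K_\xi^{+-}=0$. The
terms with $\nabla\eta^\pm$ contribute
\[
-a^-\la\alpha\cdot\nabla\eta^-,\beta\ra-a^+\la\beta\cdot\nabla\eta^+,\alpha\ra
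=-\la M(a^+\eta^+,a^-\eta^-),\alpha\otimes\beta\ra.
\]
Also, $d^2F[B(V_1,V_2),\eta]\to\la M(Q(Z)\eta),\alpha\otimes\beta\ra$ by
\eqref{4.2}. With the notation
\[
R_n[\alpha,\beta]\equiv
in\,d^2F\big[W_n^+(\xi,\alpha),W_n^-(-\xi,\beta)\big],
\]
we arrive at
\begin{equation}\label{4.3}
\la M(Y(\eta)),\alpha\otimes\beta\ra
=R_n[(\xi\cdot\eta^-)\alpha,\beta]-R_n[\alpha,(\xi\cdot\eta^+)\beta]
+\eps_n[\alpha,\beta].
\end{equation}
Here $\eps_n[\alpha,\beta]$ is a bounded sequence, and
$\LIM\eps_n=-\LIM d^4F[T,\eta,V_1,V_2]$ is negligible by Lemma~\ref{L.der}.

Fix a ball $\Omega'$ whose closure lies in $\Omega$, and
$\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$. For $e\in\R^3$ let
\[
\hat e\equiv\tfrac12\curl(\chi\,e\times x),\qquad M_e\equiv M(Y(\hat e,0)).
\]
Then $\hat e=e$ on $\Omega'$, and $M_e$ is linear in $e$. From now on
$\alpha,\beta$ are supported in $\Omega'$. Let $\xi^*\equiv\xi/|\xi|^2$, and
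take $\eta=(\hat e,0)$ with $e=\xi^*$ in \eqref{4.3}. We see that
$R_n[\alpha,\beta]$ is bounded and that
\[
\LIM R_n[\alpha,\beta]+\la M_{\xi^*},\alpha\otimes\beta\ra
\]
is negligible. We insert this into \eqref{4.3} for a general $\eta$ and apply
Lemma~\ref{L.neg}. With $\delta\equiv\eta^+-\eta^-$, the result is that in
$\Omega'$,
\begin{equation}\label{4.4}
M(Y(\eta))=(\xi\cdot\delta)\,M_{\xi^*}\qquad
\text{on }\xi^\perp\times\xi^\perp.
\end{equation}

In particular, $M_e=(\xi\cdot e)M_{\xi^*}$ on $\xi^\perp\times\xi^\perp$. This
has two consequences. First, $M(Y(\eta))$ and $\sum_j\delta_jM_{e_j}$ agree on
every plane, where $e_j$ is the standard basis. Hence they are equal. Second,
$M_e$ vanishes on every plane containing $e$. So it is antisymmetric and has
$e$ in its kernel, which means that $M_e=\det(m_e,\cdot,\cdot)$ with $m_e$
parallel to $e$. Since $m_e$ is linear in $e$, there is a single real
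distribution $\kappa$ on $\Omega'$ with $m_e=-\frac12\kappa e$. Thus
\[
M(Y(\eta))=-\tfrac12\kappa\det(\delta,\cdot,\cdot),
\]
and by \eqref{4.1} this says that $\Lambda Y(\eta)=(0,\kappa\delta)$ in
$\Omega'$.

Finally, $\kappa\delta$ is a curl, so it is divergence-free. Taking
$\eta=(\hat e,0)$ gives $\partial_e\kappa=0$ for all $e$. Hence $\kappa$ is
constant on $\Omega'$. The constants for overlapping balls agree, as one sees
by taking $\eta$ with $\delta\not\equiv0$ on the overlap. So (ii) holds on
$\Omega$ with $\theta=(a^+,a^-,\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{T.main}}\label{S5}

We keep the conventions of Section~\ref{S3}. Each hole now carries a triple
$\theta=(a^+,a^-,\kappa)$, with $a^\pm$ from Lemma~\ref{L.sym}, and a smaller
hole of the same state carries the same triple. The plan is to attach a triple
to an arbitrary smooth state by making smaller and smaller holes in it. We
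begin with the dependence of the triple on the state.

\begin{lemma}\label{L.cmp}
Let $B_r(x)$, with $r\le1$, be a hole of both $Z_1,Z_2\in O$. Then the
corresponding triples satisfy
\[
|a_1^\pm-a_2^\pm|\le C\|Z_1-Z_2\|,\qquad
|\kappa_1-\kappa_2|\le Cr^{-1}\|Z_1-Z_2\|.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{L.sym} and \eqref{3.6}. For the
second, rescale a fixed field to obtain $\eta=(\zeta,0)\in X(B_r(x))$ with
$\|\zeta\|=1$ and $\|\curl\zeta\|\le C/r$. Let $(y^+,y^-)\equiv Q(Z_j)\eta$,
and test the second component of Theorem~\ref{T.hole}(ii) against $\zeta$.
This gives
\[
\kappa_j=\la y^+-y^--a_j^+\zeta,\curl\zeta\ra.
\]
It remains to use $\|Q(Z_1)-Q(Z_2)\|\le C\|Z_1-Z_2\|$.
\end{proof}

For smooth $Z\in O$, $x\in D$, and small $r$, let $\theta(Z;x,r)$ be the
triple of the hole $B_r(x)$ of $Z_{x,r}$.

\begin{lemma}\label{L.lim}
For each smooth $Z\in O$ there is $\theta(Z)\in\R^3$, independent of $x$, such
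that
\begin{equation}\label{5.1}
|\theta(Z;x,r)-\theta(Z)|\le C\|Z\|_\infty r^{1/2}
\end{equation}
for all small $r$, locally uniformly in $x\in D$. Its components satisfy
\begin{equation}\label{5.2}
|a^\pm(Z)-a^\pm(Z')|\le C\|Z-Z'\|.
\end{equation}
\end{lemma}

\begin{proof}
If $r/2\le r'\le r$, then Lemma~\ref{L.cmp} and \eqref{3.3} give
\[
|\theta(Z;x,r)-\theta(Z;x,r')|\le C\|Z\|_\infty r^{1/2}.
\]
Summing over dyadic scales, we obtain a limit $\theta(Z;x)$ as $r\to0$, for
which \eqref{5.1} holds. The first bound in Lemma~\ref{L.cmp} gives
\eqref{5.2} for each $x$.

We must show that the limit does not depend on $x$. Let $S\subseteq D$ be a
short segment with endpoints $x,x'$. Let $Z^\rho\equiv Z-\eta$, with $\eta$
from Lemma~\ref{L.cut}. Then
\[
\|Z^\rho\|_\infty\le C_Z,\qquad \|Z^\rho-Z\|\le C_Z\rho.
\]
The tube $S_\rho$ is a hole of $Z^\rho$, and further cuts at $x$ or $x'$ of
radius less than $\rho/2$ do not change $Z^\rho$. Hence
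$\theta(Z^\rho;x)=\theta(Z^\rho;x')$. On the other hand,
$\|Z_{x,r}-Z^\rho_{x,r}\|\le C_Z(\rho+r^{3/2})$ by \eqref{3.3}. So \eqref{5.1}
for $Z$ and $Z^\rho$, together with Lemma~\ref{L.cmp}, gives
\[
|\theta(Z;x)-\theta(Z^\rho;x)|\le C_Z\big(r^{1/2}+\rho r^{-1}\big)
\]
for all small $r$ and $\rho$. The same holds at $x'$. Choosing $r=\rho^{2/3}$
and letting $\rho\to0$ yields $\theta(Z;x)=\theta(Z;x')$. Since $D$ is
connected, we are done.
\end{proof}

We can now fill the holes.

\begin{lemma}\label{L.fill}
If $Z\in O$ is smooth, then $\Lambda G(Z)=\Lambda_{\theta(Z)}Z$ on $D$.
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{3.3},
\[
G(Z)=G(Z_{x,r})+Q(Z_{x,2r})\eta_{x,r}+\mathcal E,\qquad
\|\mathcal E\|\le C_Zr^3.
\]
Theorem~\ref{T.hole}(i) shows that $\Lambda G(Z_{x,r})=0$ on $B_r(x)$.
Theorem~\ref{T.hole}(ii) applies to the second term, because
$\eta_{x,r}\in X(B_{2r}(x))$ and $B_{2r}(x)$ is a hole of $Z_{x,2r}$. As
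$\eta_{x,r}=Z$ on $B_r(x)$, we obtain
\[
\Lambda G(Z)=\Lambda_{\theta(Z;x,2r)}Z+\Lambda\mathcal E
\qquad\text{on }B_r(x).
\]
Let $\varphi_r\equiv r^{-3}\varphi(\cdot/r)$ be a standard mollifier supported
in $B_r(0)$, so that $\|\nabla\varphi_r\|\le Cr^{-5/2}$. Using \eqref{5.1}, we
find that
\[
\big|\big(\varphi_r*(\Lambda G(Z)-\Lambda_{\theta(Z)}Z)\big)(x)\big|
\le C_Zr^{1/2}+C_Zr^3r^{-5/2}.
\]
This tends to zero locally uniformly in $x$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
(i)$\Rightarrow$(ii). Assume first that $Z$ is smooth. Let
$\theta(Z)=(a^+,a^-,\kappa)$ and
\[
Y\equiv G(Z)-(a^+z^+,a^-z^-)\in H\times H.
\]
For a variation $(u',b')\in H\times H_0$ of $(u,b)$ we have
\begin{equation}\label{5.3}
(dF-a^+dE^+-a^-dE^-)[u',b']=\la y^++y^-,u'\ra+\la y^+-y^-,b'\ra.
\end{equation}
By Lemma~\ref{L.fill},
\[
\Def(y^++y^-)=0,\qquad \curl(y^+-y^-)=2\kappa b.
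\]
The first equation says that $k\equiv y^++y^-$ is an infinitesimal rigid
motion. It lies in $H$, so $k\in\calK$, and the first term on the right of
\eqref{5.3} is $dJ_k[u']$.

The second equation gives $\la y^+-y^-,\curl\phi\ra=2\kappa\la b,\phi\ra$ for
all test fields $\phi$. If $D$ is a torus and $h\neq0$, then $\phi=h$ shows
that $\kappa=0$, and the last term in \eqref{5.3} vanishes. In all other cases
it equals $\kappa\,d\calH[b']$, by \eqref{2.2} and the density of such curls
in $H_0$. Therefore
\begin{equation}\label{5.4}
dF=a^+dE^++a^-dE^-+dJ_k+\kappa\,d\calH,
\end{equation}
where the last term is absent when $\calH$ is not defined.

For a general $Z$, take smooth states $Z_j\to Z$, with $b_j=0$ if $b=0$. The
coefficients $a^\pm(Z_j)$ converge by \eqref{5.2}. Then so do the fields $k_j$
and the functionals $\kappa_j\,d\calH(Z_j)$. If $b\neq0$, then
$d\calH(Z_j)\to d\calH(Z)\neq0$, so the last limit is a multiple of
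$d\calH(Z)$. If $b=0$, it is zero. Thus \eqref{5.4} holds everywhere.

The classical integrals are conserved, so \eqref{5.4} gives $dF[\calN(Z)]=0$
at smooth states. By \eqref{2.3}, $\partial_tF=0$ at these states, and hence
everywhere.

(ii)$\Rightarrow$(iii). Let $u,b$ be linearly independent modulo $\calK$, and
suppose that the right-hand side of \eqref{5.4} vanishes for some
coefficients. Variations of $u$ give $(a^++a^-)u+(a^+-a^-)b+k=0$, so $a^\pm=0$
and $k=0$. Since $b\neq0$, we also get $\kappa=0$ when $\calH$ is present.
Hence $(I_1,\dots,I_m)$ is a submersion near this state. Take its components
as part of a smooth local coordinate system on $\calM$. By (ii), $F$ depends
neither on the remaining coordinates nor on $t$.

(iii)$\Rightarrow$(i). Equation \eqref{2.3} holds at the smooth states
described in (iii). Every smooth state is a $C^\infty$ limit of these, so it
holds at all smooth states.
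\end{proof}

\section{Applications and an Example}\label{S6}

The formation of small scales is modeled by weak convergence in $L^2$.
Magnetic helicity passes to weak limits, which is the reason for its role in
Taylor's theory. Our first application shows that, apart from the linear
integrals, it is alone in this respect.

\begin{corollary}\label{C.weak}
Let $F$ be a first integral that is sequentially weakly continuous in $Z$.
Then at each point $dF$ is a linear combination of $d\calH$ and the $dJ_k$. If
$D$ is a torus and $h\neq0$, only the $dJ_k$ occur.
\end{corollary}

\begin{proof}
Let $V_n\to0$ weakly in $X$. For each small $s$,
\[
s^2d^2F[V_n,V_n]+O(s^3)=F(Z+sV_n)+F(Z-sV_n)-2F(Z)\to0,
\]
with the error uniform in $n$. Hence $d^2F[V_n,V_n]\to0$. The real and
imaginary parts of the waves \eqref{3.4} converge weakly to zero, so
polarization shows that all the forms $K_\xi^{\sigma\tau}$ vanish. Then
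$a^\pm=0$ in \eqref{5.4}.
\end{proof}

Our second application concerns reduced models. One would like to find
quantities $\Psi(Z)$ that obey a closed evolution equation of their own. We
allowed $F$ to depend on time in order to show that no such closure can be
both exact and smooth, unless it is trivial.

\begin{corollary}\label{C.closure}
Let $O\subseteq\calM$ be open, let $\mathcal B$ be a real Banach space, and
let $\Psi:O\to\mathcal B$ be $C^4$. Assume that there is a $C^4$ vector field
$U$, defined near $\Psi(O)$, such that
\[
d\Psi(Z)[\calN(Z)]=U(\Psi(Z))
\]
for all smooth $Z\in O$. Then $U\circ\Psi\equiv0$, and $\Psi$ is constant along
each $C^1$ path in $O$ on which the classical integrals are constant.
\end{corollary}

\begin{proof}
Let $\phi_t$ be the local flow of $U$, and let $\lambda\in\mathcal B^*$. The
function
\[
F(t,Z)\equiv\lambda\big(\phi_{-t}(\Psi(Z))\big)
\]
is $C^4$ near $\{0\}\times O$. It satisfies \eqref{2.3} because
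$U\circ\phi_{-t}=d\phi_{-t}[U]$. Both claims follow from
Theorem~\ref{T.main}(ii) at $t=0$, since $\lambda$ is arbitrary.
\end{proof}

For instance, if a complex valued $C^4$ functional satisfies
$d\Psi[\calN]=\mu\Psi$ at smooth states with $\mu\neq0$, then $\Psi\equiv0$.
So every smooth eigenfunction of the MHD dynamics has eigenvalue zero and is
described by Theorem~\ref{T.main}.

We end by showing that the choice of topology matters.

\begin{example}\label{E.null}
Let $b_0$ be smooth, with a zero $x_0\in D$ at which $\nabla b_0$ is
invertible. Each $b$ that is $C^1$-close to $b_0$ has a unique zero $x(b)$
near $x_0$. Define
\[
F(u,b)\equiv\det\nabla b(x(b)).
\]
By the implicit function theorem, $F$ is a $C^4$ functional near $b_0$ in
$C^5$, and hence in $H^s$ for $s>\frac{13}2$. Along a smooth solution of
\eqref{1.1}, $b$ is pushed forward by the flow of $u$. Its zero moves with the
fluid and the matrix $\nabla b(x(b))$ changes by conjugation, so $F$ is
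conserved.

Now take a test field $\phi$ in the unit ball such that $\zeta\equiv\curl\phi$
satisfies $\zeta(0)=0$ and
${\rm tr}\big(\nabla b_0(x_0)^{-1}\nabla\zeta(0)\big)\neq0$. The variations
$r\zeta((x-x_0)/r)$ of $b$ tend to zero in $L^2$ as $r\to0$, while $dF$ takes
the same non-zero value on all of them. So $dF$ is not a linear combination of
the differentials of the classical integrals.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, and V.~Girault,
\emph{Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. {\bf 21} (1998), 823--864.

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin,
\emph{Topological Methods in Hydrodynamics}, Springer, New York, 1998.

\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.,
\emph{The Euler equations as a differential inclusion},
Ann. of Math. {\bf 170} (2009), 1417--1436.

\bibitem{EPT} A.~Enciso, D.~Peralta-Salas, and F.~Torres de Lizaur,
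\emph{Helicity is the only integral invariant of volume-preserving
transformations}, Proc. Natl. Acad. Sci. USA {\bf 113} (2016), 2035--2040.

\bibitem{FL} D.~Faraco and S.~Lindberg,
\emph{Proof of Taylor's conjecture on magnetic helicity conservation},
Comm. Math. Phys. {\bf 373} (2020), 707--738.

\bibitem{FPLM} U.~Frisch, A.~Pouquet, J.~L\'eorat, and A.~Mazure,
\emph{Possibility of an inverse cascade of magnetic helicity in
magnetohydrodynamic turbulence}, J. Fluid Mech. {\bf 68} (1975), 769--778.

\bibitem{KPY} B.~Khesin, D.~Peralta-Salas, and C.~Yang,
\emph{A basis of Casimirs in 3D magnetohydrodynamics},
Int. Math. Res. Not. (2021), 13645--13660.

\bibitem{Kr} R.~H.~Kraichnan,
\emph{Helical turbulence and absolute equilibrium},
J. Fluid Mech. {\bf 59} (1973), 745--752.

\bibitem{Ku} E.~A.~Kudryavtseva,
\emph{Helicity is the only invariant of incompressible flows whose derivative
is continuous in the $C^1$ topology}, Math. Notes {\bf 99} (2016), 611--615.

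\bibitem{LH} A.~Lifschitz and E.~Hameiri,
\emph{Local stability conditions in fluid dynamics},
Phys. Fluids A {\bf 3} (1991), 2644--2651.

\bibitem{Mo} H.~K.~Moffatt,
\emph{The degree of knottedness of tangled vortex lines},
J. Fluid Mech. {\bf 35} (1969), 117--129.

\bibitem{Sch} P.~G.~Schmidt,
\emph{On a magnetohydrodynamic problem of Euler type},
J. Differential Equations {\bf 74} (1988), 318--335.

\bibitem{Sec} P.~Secchi,
\emph{On the equations of ideal incompressible magneto-hydrodynamics},
Rend. Sem. Mat. Univ. Padova {\bf 90} (1993), 103--119.

\bibitem{Se} D.~Serre,
\emph{Les invariants du premier ordre de l'\'equation d'Euler en dimension
trois}, Phys. D {\bf 13} (1984), 105--136.

\bibitem{SMG} T.~Stribling, W.~H.~Matthaeus, and S.~Ghosh,
\emph{Nonlinear decay of magnetic helicity in magnetohydrodynamic turbulence
with a mean magnetic field}, J. Geophys. Res. {\bf 99} (1994), 2567--2576.

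\bibitem{Ta} J.~B.~Taylor,
\emph{Relaxation of toroidal plasma and generation of reverse magnetic
fields}, Phys. Rev. Lett. {\bf 33} (1974), 1139--1141.

\bibitem{Te} R.~Temam,
\emph{Navier--Stokes Equations: Theory and Numerical Analysis},
AMS Chelsea, Providence, RI, 2001.

\bibitem{W1} L.~Woltjer,
\emph{A theorem on force-free magnetic fields},
Proc. Natl. Acad. Sci. USA {\bf 44} (1958), 489--491.

\bibitem{W2} L.~Woltjer,
\emph{On hydromagnetic equilibrium},
Proc. Natl. Acad. Sci. USA {\bf 44} (1958), 833--841.

\bibitem{ZS} V.~E.~Zakharov and E.~I.~Schulman,
\emph{On additional motion invariants of classical Hamiltonian wave systems},
Phys. D {\bf 29} (1988), 283--320.

\end{thebibliography}

\end{document}
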